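\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=2pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Bra}{Br_a}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}

\title[Brauer groups of affine cubic surfaces]{Brauer groups of affine cubic surfaces over the ground field}
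\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the Brauer group modulo constants of the complement of a hyperplane section of a smooth cubic surface, and of more general open rational surfaces, in terms of the periods of the boundary. For singular hyperplane sections, we determine over every number field exactly which groups occur, together with their algebraic and transcendental parts. Over $\Q$ there are $59$ such groups, the largest of order $162$. We end with the corresponding classification over $\Q$ for smooth hyperplane sections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The integral Brauer--Manin obstruction \cite{CTX} on a variety $U$ over a number field $k$ is governed by the middle term of the exact sequence
\begin{equation}\label{eq:BrSeq}
0\to \Br_1(U)/\Br_0(U)\to \Br(U)/\Br_0(U)\to \Br(U)/\Br_1(U)\to 0,
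\end{equation}
which we call the \emph{Brauer sequence} of $U$. The left-hand term can usually be read off from the Galois action on $\Pic\ol U$. The right-hand term embeds in $(\Br\ol U)^{\Gamma_k}$. Even when $\Br\ol U$ is known as a Galois module, one must still decide which invariant classes descend to $k$, and how the two outer terms fit together.

These questions have been studied most for complements $U=X\setminus H$ of hyperplane sections of smooth cubic surfaces. For smooth $H$, Colliot-Th\'el\`ene and Wittenberg \cite{CTW} treated two diagonal families. Bright and Lyczak \cite{BL} listed the possible algebraic parts and proved a uniform bound, also for other del Pezzo surfaces; for degree $4$ see also Jahnel and Schindler \cite{JS}. Markoff surfaces, for which $H$ is a triangle, were treated by Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX} and by Loughran and Mitankin \cite{LM}. Recently Tian and Wei \cite{TW} determined the whole sequence \eqref{eq:BrSeq} for the family $ax^2+by^2+cz^2-xyz=m$.

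The general singular section was first considered by Alfaraj. The main theorem of \cite{Alf} states that $\Br\ol U$ is $0$, $\Q/\Z(-1)$ or a quadratic twist of $\Q/\Z(-1)$, according to the type of $H$. It yields the bound
\[
|\Br(U)/\Br_0(U)|\le 6\,|W(E_6)|^6\,[k:\Q]^2,
\]
and it is complemented by examples of transcendental classes of orders $2$ and $3$ over $\Q$.

We first extend this theorem to arbitrary connected boundaries on rational surfaces, and from $\ol k$ to $k$. Let $X$ be a smooth projective geometrically rational surface and $D\subset X$ a reduced geometrically connected curve. Let $J=\Pic^0_{D/k}$, let $TJ=\varprojlim J[n]$, and let $\Lambda\subset\Pic\ol X$ be the lattice of classes orthogonal to all components of $\ol D$. Restriction of line bundles defines the \emph{period map}
\[
\varphi\colon\Lambda\to J(\ol k).
\]
We call a $k$-isogeny $\theta\colon J'\to J$ of connected commutative groups \emph{constant} if its kernel $F_\theta$ consists of $k$-points. For such $\theta$ put
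\[
\Lambda_\theta:=\{(\lambda,y)\in\Lambda\times J'(\ol k):\theta(y)=\varphi(\lambda)\}.
\]
This is a finitely generated Galois module, an extension of $\Lambda$ by $F_\theta$. We write $N(M)$ for the torsion subgroup of the coinvariants of a module $M$, and $M^\vee$ for $\Hom(M,\Q/\Z)$.

\begin{thm}\label{thm:formula}
Let $k$ be a field of characteristic $0$, let $X$ and $D$ be as above, and let $U:=X\setminus D$.
\begin{enumerate}
\item There is an isomorphism of $\Gamma_k$-modules $\Br\ol U\cong(TJ)^\vee$. The finite subgroups of $(\Br\ol U)^{\Gamma_k}$ are the groups $F_\theta^\vee$ with $\theta$ constant. Thus $\Br(U)$ is the union of their inverse images $\Br_\theta(U)$.
\item Suppose that $\ol k[U]^\times=\ol k^\times$ and that $\Pic\ol U$ is torsion-free. Suppose also that $k$ is a number field or that $U$ has a zero-cycle of degree $1$. Then for every constant isogeny $\theta$ we have
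\[
\Br_\theta(U)/\Br_0(U)\cong N(\Lambda_\theta)^\vee,
\]
and the map to $F_\theta^\vee\subset\Br\ol U$ is dual to the natural map $F_\theta\to N(\Lambda_\theta)$.
\end{enumerate}
\end{thm}

The geometric hypotheses in (ii) hold for every hyperplane section of a smooth cubic surface \cite[Lemmas 2.2 and 2.3]{Alf}. If $H$ is singular and $k$ is a number field, then multiplication by $|J(k)_{\rm tors}|$ is a constant isogeny with $\Br_\theta(U)=\Br(U)$, so one module computes the whole Brauer sequence.

We use the formula to determine which Brauer sequences exist. Put
\begin{align*}
\cA_3&:=\{0,\ \Z/2,\ (\Z/2)^2,\ \Z/3,\ (\Z/3)^2,\ (\Z/3)^3,\ \Z/6,\ \Z/2\times\Z/6\},\\
\cA_4&:=\{0,\ \Z/2,\ (\Z/2)^2,\ (\Z/2)^3,\ (\Z/2)^4,\ \Z/4,\ \Z/2\times\Z/4,\ (\Z/2)^2\times\Z/4\}.
\end{align*}

\begin{thm}\label{thm:singular}
Let $k$ be a number field. An exact sequence of abelian groups
\begin{equation}\label{eq:ABC}
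0\to A\to B\to C\to0
\end{equation}
is isomorphic to the Brauer sequence of the complement of a singular hyperplane section $H$ of a smooth cubic surface over $k$ if and only if
\[
A\in\cA_3\cup\cA_4\qquad\text{and}\qquad C\cong\Z/n\ \text{ with }\ \zeta_n+\zeta_n^{-1}\in k.
\]
Moreover, $H$ can then be taken to be a geometrically irreducible nodal cubic if and only if $A\in\cA_3$. It can be taken to be a line and a smooth conic meeting transversally if and only if $A\in\cA_4$.
\end{thm}

So the algebraic part, the transcendental part and the extension class can be prescribed independently. In particular, transcendental classes of orders $4$ and $6$ exist over $\Q$ on surfaces all of whose algebraic classes are constant. We also obtain the optimal bound over each number field.

\begin{cor}\label{cor:bound}
Let $k$ be a number field, and let $m(k)$ be the largest $n$ with $\zeta_n+\zeta_n^{-1}\in k$. As $H$ ranges over the singular hyperplane sections of smooth cubic surfaces over $k$, the maximum of $|\Br(U)/\Br_0(U)|$ is $27\,m(k)$. For $k=\Q$ this maximum is $162$, and exactly $59$ groups occur.
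\end{cor}

We end the paper with smooth sections, which completes the classification over $\Q$ for all hyperplane sections. By \emph{Mazur's list} we mean the fifteen groups $\Z/n$ ($1\le n\le10$ or $n=12$) and $\Z/2\times\Z/2n$ ($1\le n\le4$). These are the finite groups of rational points on elliptic curves over $\Q$ \cite{Maz}.

\begin{thm}\label{thm:smooth}
An exact sequence \eqref{eq:ABC} is isomorphic to the Brauer sequence of the complement of a smooth hyperplane section of a smooth cubic surface over $\Q$ if and only if $A\in\cA_3$ and $C$ is in Mazur's list.
\end{thm}

We do not prove an analogue of Theorem \ref{thm:smooth} over other number fields; see Remark \ref{rem:open}.

The restrictions on $A$ come from the tables in \cite{Alf,BL}. The period map and its Torelli theorem go back to Looijenga \cite{Loo}; see also \cite{GHK}. Tian and Wei \cite{TW} combine the period map with the Hochschild--Serre spectral sequence for their family, and this is the closest precedent for Theorem \ref{thm:formula}(ii). Isogenies with rational kernel are used in \cite{BL}, following \cite{CTW}, to bound residues. Our construction of cubic points in \S\ref{sec:smooth} builds on that of Fearnley, Kisilevsky and Kuwata \cite{FKK}.

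\medskip
\noindent\textbf{Notation.} Fields of definition have characteristic $0$. We write $\Gamma=\Gamma_k=\Gal(\ol k/k)$ and $\ol U=U\times_k\ol k$, and $\zeta_n$ denotes a primitive $n$th root of unity. We let $\Br_0(U)$ be the image of $\Br(k)$ in $\Br(U)$, let $\Br_1(U)$ be the kernel of $\Br(U)\to\Br\ol U$, and put $\Bra(U)=\Br_1(U)/\Br_0(U)$. The dual of a lattice is $\Lambda^*=\Hom(\Lambda,\Z)$. Characters of profinite groups are continuous. Commutative algebraic groups are written additively, and $\Tr$ is the trace on their points.

\section{The algebraic Brauer group}

In this section we recall the possible algebraic parts. We then realise each of them by an abelian subgroup of a Weyl group, in such a way that it is generated by classes which split over cyclic extensions.

Let $G$ be a finite group acting on a lattice $\Lambda$. Both $\Ho^1(G,\Lambda^*)=\Ext^1_G(\Lambda,\Z)$ and $\Ext^1(\Lambda_G,\Z)$ are the cokernel of $\Hom_G(\Lambda,\Q)\to\Hom_G(\Lambda,\Q/\Z)$. Hence pulling back extensions along $\Lambda\to\Lambda_G$ gives an isomorphism
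\begin{equation}\label{eq:AG}
N(\Lambda)^\vee=\Ext^1(\Lambda_G,\Z)\xrightarrow{\ \sim\ }\Ho^1(G,\Lambda^*)=:A(G).
\end{equation}

For $d\in\{3,4\}$, let $I_d=\Z\ell\oplus\bigoplus_{i=1}^{9-d}\Z e_i$ be the Picard lattice of a del Pezzo surface of degree $d$, with canonical class $\kappa=-3\ell+\sum e_i$. Then $\kappa^\perp$ is the root lattice $E_6$ if $d=3$ and $D_5$ if $d=4$, and its dual is $I_d/\Z\kappa$.

\begin{prop}\label{prop:alg}
Let $X$ be a smooth cubic surface over a number field, $H$ a hyperplane section and $U=X\setminus H$. Then $\Bra(U)\in\cA_3\cup\cA_4$. It lies in $\cA_3$ if $H$ is geometrically irreducible, and in $\cA_4$ if $H$ is the union of a line and a smooth conic.
\end{prop}

\begin{proof}
We have $\Bra(U)\cong\Ho^1(k,\Pic\ol U)$ by \cite[Lemma 2.3]{Alf}. The groups $\Ho^1(G,I_d/\Z\kappa)$, for all subgroups $G$ of the Weyl group, are computed in \cite[Proposition 2.1, its proof, and Table 1]{BL}. They form the set $\cA_d$. This settles the irreducible case. If $H$ is a line and a conic, then contracting the line exhibits $U$ as the complement of a geometrically irreducible anticanonical curve in a del Pezzo surface of degree $4$. In the remaining case $\ol H$ consists of three lines. By \cite[Proposition 2.5]{Alf}, the group is then $(\Z/2)^r$ with $0\le r\le4$, $\Z/4$, $\Z/2\times\Z/4$, $\Z/3$ or $(\Z/3)^2$.
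\end{proof}

In $\Lambda=E_6$ consider the roots
\begin{gather*}
\beta_1=\ell-e_1-e_3-e_5,\qquad\beta_2=\ell-e_2-e_4-e_6,\\
\alpha_0=\beta_1+\beta_2,\qquad \alpha_i=e_{2i-1}-e_{2i}\quad(i=1,2,3),
\end{gather*}
and the mutually orthogonal sublattices of type $A_2$
\[
\Sigma_1=\langle e_1-e_3,e_3-e_5\rangle,\quad\Sigma_2=\langle e_2-e_4,e_4-e_6\rangle,\quad\Sigma_3=\langle\beta_1,\beta_2\rangle.
\]
These three sublattices are conjugate under $W(E_6)$, and their sum has index $3$. Letting permutations act on the $e_i$, put
\[
g_1=(135),\quad g_2=(246),\quad u=g_1g_2,\quad t=(12)(34)(56).
\]
Let $s$ be the reflection in $\alpha_0$, and let $g_3$ be the product of the reflections in $\beta_1$ and $\beta_2$.

\begin{lem}\label{lem:E6}
Let $G=\prod_i\langle\gamma_i\rangle\subset W(E_6)$, where the commuting elements $\gamma_i$, each of order $2$ or $3$, are listed in one column of the following table.
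\begin{center}\small
\medskip
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$\gamma_i$&$g_1,g_2,s$&$t,s$&$st$&$u,s$&$u,g_3$&$ug_3$&$t,s,u$&$st,u$\\\hline
$A(G)$&$0$&$\Z/2$&$(\Z/2)^2$&$\Z/3$&$(\Z/3)^2$&$(\Z/3)^3$&$\Z/6$&$\Z/2\times\Z/6$\\\hline
\end{tabular}
\medskip
\end{center}
\begin{enumerate}
\item The group $A(G)$ is as shown.
\item For each prime $p$ dividing $|G|$, the $p$-primary part of $A(G)$ restricts to zero on the subgroup obtained by omitting the first listed generator of order $p$.
\item Let $V_i$ be the subspace of $(1-\gamma_i)\Lambda_\Q$ fixed by all $\gamma_j$ with $j\ne i$. No root is orthogonal to all the $V_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We compute the torsion of $\Lambda_G=\Lambda/\sum_i(1-\gamma_i)\Lambda$. The element $a\ell+\sum x_ie_i$ lies in $\Lambda$ if and only if $3a+\sum x_i=0$. It follows that
\begin{gather*}
(1-s)\Lambda=\Z\alpha_0,\qquad(1-g_i)\Lambda=\Sigma_i,\qquad(1-t)\Lambda=\langle\alpha_1,\alpha_2,\alpha_3\rangle,\\
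(1-st)\Lambda=\Big\{\sum_{i=0}^3c_i\alpha_i: c_i\in\Z,\ \sum c_i\text{ even}\Big\}.
\end{gather*}
Likewise $(1-u)\Lambda$ has index $3$ in $\Sigma_1+\Sigma_2$, and the quotient is generated by the common class of $e_1-e_3$ and $e_2-e_4$. The sublattices $\Z\alpha_0$, $\Sigma_3$, $\Sigma_1+\Sigma_2$ and $\Sigma_1+\Sigma_2+\Z\alpha_0$ are primitive. The saturation of $\langle\alpha_0,\dots,\alpha_3\rangle$ is obtained by adjoining $\frac12\sum\alpha_i=\ell-e_2-e_4-e_6$. Since $|G|$ kills $A(G)$, this gives the first four columns. It also gives $A(\langle s\rangle)=A(\langle g_3\rangle)=0$ and $A(\langle u\rangle)=\Z/3$.

The element $ug_3$ has no non-zero fixed vector. It therefore makes $\Lambda$ a free $\Z[\zeta_3]$-module of rank $3$, with coinvariants $(\Z/3)^3$. The coinvariants of $\langle u,g_3\rangle$ form a quotient of this group, of order $3\,[\Lambda:\Sigma_1+\Sigma_2+\Sigma_3]=9$.

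In the last two columns $G=G_2\times\langle u\rangle$ with $G_2$ a $2$-group, so
\[
A(G)=A(G_2)^{u}\times A(\langle u\rangle)^{G_2}.
\]
Both actions are trivial. Indeed, $s$ fixes $e_1-e_3$ and $t$ sends it to $e_2-e_4$. For $G_2=\langle st\rangle$, the element $u$ fixes the non-zero class of $\alpha_0$ in $(\Lambda_{G_2})_{\rm tors}\cong(\Z/2)^2$, so it cannot act with order $3$.

(ii) For $p=3$ the subgroup is a $2$-group or $\langle g_3\rangle$, unless $A(G)=0$. For $p=2$ and $|A(G)|$ even, it is $\langle s\rangle$, $1$, $\langle s,u\rangle$ or $\langle u\rangle$. In each case its cohomology has no $p$-torsion, by the computations above.

(iii) In the first and fourth columns, $\sum V_i$ is spanned by $\Sigma_1$, $\Sigma_2$ and $\alpha_0$. A root orthogonal to $\Sigma_1+\Sigma_2$ lies in $\Sigma_3$, so it is not orthogonal to $\alpha_0$. In the second and third columns, $\sum V_i$ is spanned by $\alpha_0,\dots,\alpha_3$. The roots orthogonal to $\alpha_0$ are the $e_i-e_j$, and none of them is orthogonal to all of $\alpha_1,\alpha_2,\alpha_3$. In the fifth and sixth columns, $\sum V_i=\Lambda_\Q$. In the last two, $\sum V_i$ is spanned by $\Sigma_3$ and the $t$-invariants of $\Sigma_1+\Sigma_2$. A root $\alpha$ orthogonal to $\Sigma_3$ lies in $\Sigma_1$ or $\Sigma_2$, and then $\alpha\cdot(\alpha+t\alpha)=-2$.
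\end{proof}

\begin{lem}\label{lem:D5}
Every group in $\cA_4$ is $A(G)$ for some $G\subset W(D_5)$ with the following properties: $G$ is a quotient of $(\Z/12)^4$, and $A(G)$ is generated by classes each of which vanishes on a subgroup with cyclic quotient.
\end{lem}

\begin{proof}
Write $\Lambda=D_5=\{x\in\Z^5:\sum x_i\text{ even}\}$. Its Weyl group consists of the signed permutations with an even number of sign changes. Let $\chi_i\colon\Lambda\to\Q/\Z$ be the character $x\mapsto x_i/2$.

Let $G$ be the group of even sign changes of the first $r$ coordinates. For $r=1$ we have $A(G)=0$. For $2\le r\le5$ we have $\Lambda_G=\Lambda/2\Z^r$, so $A(G)\cong(\Z/2)^{r-1}$ is generated by the classes of $\chi_1,\dots,\chi_r$. The class of $\chi_i$ vanishes on the subgroup of index $2$ which fixes $x_i$, because there $\chi_i$ lifts to an invariant homomorphism $\Lambda\to\Q$.

Next let $h(x)=(-x_1,-x_2,-x_3,x_5,-x_4)$, which has order $4$ and no non-zero fixed vector. Let $G=\langle h\rangle\times G_0$, where $G_0$ is $1$, $\langle(12)\rangle$ or $\langle(123)\rangle$. Then $A(G)=\Hom_G(\Lambda,\Q/\Z)$. The group $A(\langle h\rangle)$ has order $\det(1-h)=16$. It contains $\chi_1,\chi_2,\chi_3$ and
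\[
\chi(x)=(x_1+x_2+x_3)/4+x_5/2,
\]
and $2\chi=\chi_1+\chi_2+\chi_3$. So it equals $\langle\chi_1\rangle\times\langle\chi_2\rangle\times\langle\chi\rangle$. Taking invariants under the three choices of $G_0$ gives $(\Z/2)^2\times\Z/4$, $\Z/2\times\Z/4$ and $\Z/4$. Finally, $\Lambda_{G_0}$ is torsion-free, so $A(G_0)=0$.
\end{proof}

\section{The Brauer group over $\ol k$ and over $k$}

In this section we prove Theorem \ref{thm:formula}. We work with compactly supported cohomology, which allows us to treat all singularities of $D$ at once.

\subsection{Preliminaries}
Since $\ol X$ is rational, the Kummer sequence gives $\Ho^1(\ol X,\mu_n)=0$ and $\Ho^2(\ol X,\mu_n)=(\Pic\ol X)/n$. Let $r$ be the number of components of $\ol D$. The multidegree identifies $\Pic\ol D/J(\ol k)$ with $\Z^r$, and $J(\ol k)$ is divisible. Hence $\Ho^1(\ol D,\mu_n)=J[n]$, and $(\Pic\ol D)/n=(\Z/n)^r$ injects into $\Ho^2(\ol D,\mu_n)$. The long exact sequence of the pair $(\ol X,\ol D)$ therefore gives an exact sequence
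\begin{equation}\label{eq:Hc}
0\to J[n]\to\Ho^2_c(\ol U,\mu_n)\to(\Pic\ol X)/n\to(\Z/n)^r.
\end{equation}
Put
\[
T_n:=\frac{\{(\lambda,x)\in\Lambda\times J(\ol k):nx=\varphi(\lambda)\}}{\{(n\lambda,\varphi(\lambda)):\lambda\in\Lambda\}},
\]
an extension of $\Lambda/n$ by $J[n]$. This is the realisation modulo $n$ of the $1$-motive $[\Lambda\to J]$ in the sense of Deligne \cite[\S10]{Del}. The next lemma is an \'etale form of a description which is familiar in Hodge theory; compare \cite{Car}.

\begin{lem}\label{lem:Tn}
Suppose that $\ol k[U]^\times=\ol k^\times$ and that $\Pic\ol U$ is torsion-free. Then $T_n\cong\Ho^2_c(\ol U,\mu_n)$ as $\Gamma$-modules, compatibly up to sign with the inclusions of $J[n]$. The $m$th power map $\mu_{mn}\to\mu_n$ corresponds to $(\lambda,x)\mapsto(\lambda,mx)$.
\end{lem}

\begin{proof}
The hypotheses say that the components of $\ol D$ form part of a basis of the unimodular lattice $\Pic\ol X$. So the multidegree $\Pic\ol X\to\Z^r$ is surjective, and the kernel of the last map in \eqref{eq:Hc} is $\Lambda/n$.

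The relative cohomology group $\Ho^2_c(\ol U,\mu_n)=\Ho^2(\ol X,\ol D;\mu_n)$ classifies $\mu_n$-gerbes on $\ol X$ with a trivialisation over $\ol D$. Given a pair $(\lambda,x)$, choose line bundles $\mathcal L$ on $\ol X$ and $\mathcal N$ on $\ol D$ which represent it, and an isomorphism $\mathcal N^{\otimes n}\cong\mathcal L|_{\ol D}$. These data trivialise over $\ol D$ the gerbe of $n$th roots of $\mathcal L$. The isomorphism is unique up to $\ol k^\times$, and such a scalar can be absorbed by rescaling $\mathcal N$. So the resulting class depends only on $(\lambda,x)$.

This construction is additive, $\Gamma$-equivariant and compatible with the power maps. It kills $(n\lambda,\varphi(\lambda))$, since in that case the trivialisation extends to $\ol X$. On $J[n]$ and on $\Lambda/n$ it induces the Kummer identifications, up to sign. The five lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}
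(i) The map $\Pic\ol X\to\Pic\ol U$ is surjective. By the Kummer sequence, $(\Br\ol U)[n]$ is therefore the cokernel of $\Ho^2(\ol X,\mu_n)\to\Ho^2(\ol U,\mu_n)$, as in \cite[Lemma 3.8]{Alf}. Poincar\'e duality gives a perfect equivariant pairing
\[
\Ho^2(\ol U,\mu_n)\times\Ho^2_c(\ol U,\mu_n)\to\Ho^4_c(\ol U,\mu_n^{\otimes2})=\Z/n,
\]
under which this map is the transpose of $\Ho^2_c(\ol U,\mu_n)\to\Ho^2(\ol X,\mu_n)$. So $(\Br\ol U)[n]\cong J[n]^\vee$ by \eqref{eq:Hc}. The inclusion $\mu_n\subset\mu_{mn}$ is adjoint to the $m$th power map, and passing to the limit gives $\Br\ol U\cong(TJ)^\vee$.

Let $\theta\colon J'\to J$ be an isogeny whose kernel is killed by $n$. There is a unique isogeny $\theta_n\colon J\to J'$ with $\theta\theta_n=n$ and $\theta_n\theta=n$, and it maps $J[n]$ onto $\ker\theta$. Conversely, any quotient $J[n]/S$ of Galois modules arises in this way from $J'=J/S$. Hence the constant isogenies correspond to the finite quotients of $TJ$ with trivial action. Dually, they correspond to the finite subgroups of $(\Br\ol U)^\Gamma$.

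(ii) Put $\cV=\Ho^2(\ol U,\Q/\Z(1))$, so that
\begin{equation}\label{eq:V}
0\to\Pic\ol U\otimes\Q/\Z\to\cV\to\Br\ol U\to0
\end{equation}
is exact. Let $\cV_\theta\subset\cV$ be the inverse image of $F_\theta^\vee$.

\medskip
\noindent\textbf{Step 1: the Galois module $\cV_\theta$.}
By Lemma \ref{lem:Tn} and duality, $\cV=\varinjlim T_n^\vee$. Suppose that $n$ kills $F_\theta$. If $\theta(y)=\varphi(\lambda)$, then $\theta_n\varphi(\lambda)=ny$. So the rule $(\lambda,x)\mapsto(\lambda,\theta_nx)$ defines a map $T_n\to\Lambda_\theta/n$. Its target is an extension of $\Lambda/n$ by $F_\theta$. The map induces the identity on $\Lambda/n$ and the surjection $\theta_n\colon J[n]\to F_\theta$. Therefore $(\Lambda_\theta/n)^\vee$ is the inverse image of $F_\theta^\vee$ in $T_n^\vee$. These identifications are compatible as $n$ varies, since $\theta_{mn}=m\theta_n$. Thus $\cV_\theta\cong\Hom(\Lambda_\theta,\Q/\Z)$, and
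\begin{equation}\label{eq:Vinv}
\cV_\theta^\Gamma\cong\Hom((\Lambda_\theta)_\Gamma,\Q/\Z).
\end{equation}

\medskip
\noindent\textbf{Step 2: descent to $k$.}
The geometric hypotheses imply that $\Ho^1(\ol U,\Q/\Z(1))=0$. The Hochschild--Serre spectral sequence then gives an exact sequence
\[
\Br(k)\to\Ho^2(U,\Q/\Z(1))\to\cV^\Gamma\to\Ho^3(k,\Q/\Z(1))\to\Ho^3(U,\Q/\Z(1)).
\]
The last map is injective. For a number field this holds because $\Ho^3(k,\Q/\Z(1))=\Ho^3(k,\gm)=0$. If there is a zero-cycle of degree $1$, it follows by restriction and corestriction. By the Kummer sequence on $U$, we deduce that $\Br_\theta(U)/\Br_0(U)$ is the quotient of $\cV_\theta^\Gamma$ by the image of $\Pic U\otimes\Q/\Z$.

The image of $\Pic U$ has finite index in $(\Pic\ol U)^\Gamma$, so the image of $\Pic U\otimes\Q/\Z$ is $(\Pic\ol U)^\Gamma\otimes\Q/\Z$. This group is divisible. It has finite index in $\cV_\theta^\Gamma$, by \eqref{eq:V} and the finiteness of $F_\theta$ and of $\Ho^1(k,\Pic\ol U)$. So it is the maximal divisible subgroup of $\cV_\theta^\Gamma$. By \eqref{eq:Vinv} the quotient is $N(\Lambda_\theta)^\vee$, and by Step 1 the map to $F_\theta^\vee$ is restriction of characters. \qed

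\begin{rem}\label{rem:recover}
Let $D=H$ be a singular hyperplane section of a smooth cubic surface. If $H$ is cuspidal, a conic with a tangent line, or three concurrent lines, then $J=\mathbb G_a$ and $\Br\ol U=0$. Otherwise $J$ is a one-dimensional torus. Its character group $\widehat J$ is the first homology of the dual graph of $\ol H$, and $\Br\ol U\cong\widehat J\otimes\Q/\Z(-1)$. This recovers \cite[Theorem 1.1]{Alf}.
\end{rem}

\section{The transcendental Brauer group}

In this section we first decide which invariant classes descend. We then construct surfaces with prescribed Brauer sequence and prove Theorem \ref{thm:singular}.

\subsection{A criterion for descent}

\begin{cor}\label{cor:descent}
In the situation of Theorem \ref{thm:formula}(ii), an element of $F_\theta^\vee\subset\Br\ol U$ comes from $\Br(U)$ if and only if it vanishes on the kernel of $F_\theta\to(\Lambda_\theta)_\Gamma$. If all of $F_\theta^\vee$ comes from $\Br(U)$, then
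\[
\varphi(\Lambda)\subset\theta(J'(K))
\]
for every finite extension $K/k$ such that $\Gamma_K$ acts trivially on $\Lambda$. The converse holds if $\Gamma_k$ acts trivially on $\Lambda$.
\end{cor}

\begin{proof}
The first assertion is immediate from the theorem. Suppose that $F_\theta\to(\Lambda_\theta)_\Gamma$ is injective, and let $\sigma\in\Gamma_K$ and $z\in\Lambda_\theta$. Then $\sigma z-z$ lies in $F_\theta$ and vanishes in the coinvariants, so it is zero. Hence $\Lambda_\theta\subset\Lambda\times J'(K)$. Conversely, if $\Gamma_k$ acts trivially on $\Lambda$ and $\varphi(\Lambda)\subset\theta(J'(k))$, then $\Gamma_k$ acts trivially on $\Lambda_\theta$.
\end{proof}

\subsection{Surfaces with prescribed periods}
The following is a version over $k$ of the Torelli theorem for anticanonical pairs \cite{Loo,GHK}. We include the short proof in the case that we need.

\begin{lem}\label{lem:torelli}
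Let $d\in\{3,4\}$, and let $\Gamma$ act on $\Lambda=\kappa^\perp\subset I_d$ through the Weyl group. Let $J$ be an elliptic curve or a one-dimensional torus over $k$. Let $\varphi\colon\Lambda\to J(\ol k)$ be an equivariant homomorphism with no root in its kernel. Then $\varphi$ is the period map of a geometrically integral anticanonical curve $D$ on a del Pezzo surface of degree $d$ over $k$.
\end{lem}

\begin{proof}
By a marked pair over $\ol k$ we mean a del Pezzo surface $Y$, an integral anticanonical curve $D$, an isometry $\mu\colon I_d\to\Pic Y$ with $\mu(\kappa)=K_Y$, and an isomorphism $\nu\colon\Pic^0D\to\ol J$.

Let $D_0$ be the smooth or nodal curve of arithmetic genus $1$ with smooth locus $\ol J$. Degree and sum identify $\Pic D_0$ with $\Z\times J(\ol k)$. Extend $\varphi$ to a homomorphism $\tilde\varphi\colon I_d\to J(\ol k)$, and put $\Phi(v)=(-\kappa\cdot v,\tilde\varphi(v))\in\Pic D_0$. Embed $D_0$ in $\PP^2$ by $\Phi(\ell)$, and consider its smooth points $\Phi(e_i)$. Since $\varphi$ kills no root, these points are distinct, no three are collinear, and no six lie on a conic. Blowing them up gives a marked pair with period map $\varphi$.

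Every marked pair with period map $\varphi$ arises from some extension $\tilde\varphi$. To see this, contract the exceptional curves of classes $\mu(e_i)$, and identify $D$ with $D_0$ using $\nu$ and a smooth base point. Two extensions differ by $v\mapsto(-\kappa\cdot v)c$ with $c\in J(\ol k)$, and translation by $c$ on $D_0$ identifies the two constructions. So the marked pair is unique up to isomorphism. It has no non-trivial automorphisms, since an automorphism preserving $\mu$ descends to $\PP^2$ and fixes four points in general position.

For $\sigma\in\Gamma$, the conjugate pair, marked by $\sigma\mu\sigma^{-1}$ and ${}^\sigma\nu$, has period map $\sigma\varphi\sigma^{-1}=\varphi$. It is therefore uniquely isomorphic to the original pair. By uniqueness these isomorphisms form a descent datum, defined over a finite extension of $k$. The datum is effective because $-K_Y$ is ample, and it makes $\mu$ and $\nu$ equivariant.
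\end{proof}

The next proposition produces periods with a given extension class. The obstruction is a sum of cup products, and it vanishes when the points of $F_\theta$ are traces from suitable fields.

\begin{prop}\label{prop:lift}
Let $\Lambda$ be a $\Gamma$-lattice, let $\theta\colon J'\to J$ be a constant isogeny with kernel $F$, and let
\begin{equation}\label{eq:dual}
0\to F\to\widetilde N\to N(\Lambda)\to0
\end{equation}
be an extension of abelian groups. Suppose that $\Ho^1(k,\Lambda^*)$ is generated by classes $a$, each of which vanishes over a finite extension $k_a/k$ with $F\subset\Tr_{k_a/k}J'(k_a)$.

Then there is an equivariant homomorphism $\varphi_0\colon\Lambda\to J(\ol k)$ with the following property. For every equivariant homomorphism $\eta\colon\Lambda\to J'(\ol k)$, the sequence $F\to N(\Lambda_\theta)\to N(\Lambda)$ attached to $\varphi=\varphi_0+\theta\eta$ is isomorphic to \eqref{eq:dual}.
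\end{prop}

\begin{proof}
Write $N=N(\Lambda)$ and choose a retraction $\Lambda_\Gamma\to N$. Let $\widetilde\Lambda=\Lambda\times_N\widetilde N$, with $\Gamma$ acting trivially on $\widetilde N$. The sequence $F\to\widetilde\Lambda_\Gamma\to\Lambda_\Gamma\to0$ is exact, so the natural surjection $\widetilde\Lambda_\Gamma\to\Lambda_\Gamma\times_N\widetilde N$ is an isomorphism. Hence $F\to N(\widetilde\Lambda)\to N$ is the sequence \eqref{eq:dual}.

By \eqref{eq:AG} we have
\[
\Ext^1(N,F)=\Ext^1(N,\Z)\otimes F=\Ho^1(k,\Lambda^*)\otimes F.
\]
Write the class of \eqref{eq:dual} as $\sum a_i\otimes P_i$, with each $a_i$ among the given generators. The pushout of $\widetilde\Lambda$ along $F\subset J'(\ol k)$ then has class
\[
\sum a_i\cup P_i\in\Ho^1(k,\Lambda^*\otimes J'(\ol k))=\Ext^1_\Gamma(\Lambda,J'(\ol k)).
\]
If $P_i=\Tr Q_i$ with $Q_i\in J'(k_{a_i})$, then $a_i\cup P_i=\operatorname{cor}(\operatorname{res}(a_i)\cup Q_i)=0$. So the inclusion of $F$ extends to an equivariant homomorphism $\psi\colon\widetilde\Lambda\to J'(\ol k)$. The map $\theta\psi$ kills $F$, and we let $\varphi_0$ be the map that it induces on $\Lambda$. For $z\in\widetilde\Lambda$ with image $\lambda\in\Lambda$, the rule $z\mapsto(\lambda,\psi(z)+\eta(\lambda))$ defines an isomorphism of extensions $\widetilde\Lambda\to\Lambda_\theta$.
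\end{proof}

For tori, the trace condition can be met by class field theory. Stronger results for $\gm$ are proved in \cite{FLN}.

\begin{lem}\label{lem:norm}
Let $J$ be a one-dimensional torus over a number field $k$, and let $P\in J(k)$. There is a Galois extension $\Omega/k$ with group $(\Z/12)^4$ such that $P\in\Tr_{k'/k}J(k')$ for every cyclic subextension $k'/k$.
\end{lem}

\begin{proof}
Let $L$ be the splitting field of $J$. By Hilbert's Theorem 90, the trace $L^\times\cong J(L)\to J(k)$ is surjective. Choose $z\in L^\times$ mapping to $P$. Let $S$ be the set of rational primes below the finite places at which $z$ is not a unit. Choose four primes $p_1,\dots,p_4\notin S$ which split completely in the Galois closure over $\Q$ of
\[
L\big(\zeta_{24},\ z^{1/12},\ q^{1/12}:q\in S\big).
\]
Let $\Omega_0$ be the compositum of the subfields of degree $12$ of the fields $\Q(\zeta_{p_i})$. Since $-1$ and all $q\in S$ are twelfth powers modulo each $p_i$, the field $\Omega_0$ is totally real and the primes of $S$ split completely in it. It is linearly disjoint from $L$, because the $p_i$ are unramified in $L$. Put $\Omega=k\Omega_0$.

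Let $k'/k$ be a cyclic subextension, and let $v$ be a place of $L$. If $v$ is archimedean or lies above $S$, then it splits completely in $k'L$. If $v$ lies above some $p_i$, then $z$ is a twelfth power in $L_v$. Otherwise $v$ is unramified in $k'L$ and $z$ is a unit at $v$. Thus $z$ is everywhere a local norm from $k'L$. By Hasse's norm theorem it is a global norm. So $P$ is a trace from $J(k'L)$, and hence from $J(k')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:singular}}
The conditions on $A$ are necessary by Proposition \ref{prop:alg}. If $J=\mathbb G_a$, then $C=0$. Otherwise $J$ is a torus, and $\Br\ol U\cong\Q/\Z$ as a group. The subgroup of order $n$ is fixed pointwise by $\Gamma$ if and only if $J[n]\subset J(k)$. As $J[n]$ is a twist of $\mu_n$ by a character of order at most $2$, this forces $\zeta_n+\zeta_n^{-1}\in k$. Only finitely many $n$ satisfy this, so $C$ has the stated form.

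Conversely, let \eqref{eq:ABC} be given with $A\in\cA_d$ and $C\cong\Z/n$, where $\zeta_n+\zeta_n^{-1}\in k$.

\medskip
\noindent\textbf{Step 1: the Galois action.}
Let $J=\gm$ if $\zeta_n\in k$. Otherwise let $J$ be the norm one torus of the quadratic extension $k(\zeta_n)/k$. Then $\theta=[n]\colon J\to J$ is constant, with kernel $F\cong C^\vee$. Apply Lemma \ref{lem:norm} to a generator of $F$.

Take $\Lambda$ and $G$ with $A(G)\cong A$ from Lemma \ref{lem:E6} if $d=3$, and from Lemma \ref{lem:D5} if $d=4$. In both cases $G$ is a quotient of $\Gal(\Omega/k)$, and we let $\Gamma$ act on $\Lambda$ through this quotient. The group $\Ho^1(k,\Lambda^*)=A(G)$ is generated by classes which vanish over cyclic subextensions of $\Omega$. So Proposition \ref{prop:lift} applies to the dual of \eqref{eq:ABC} and gives a map $\varphi_0$.

\medskip
\noindent\textbf{Step 2: the period map.}
Let $K=\Omega(\zeta_n)$ and identify $J(K)$ with $K^\times$. An element $\sigma\in\Gal(K/k)$ acts on $J(K)$ by $\sigma*x=\sigma(x)^{\pm1}$. Choose a finite place $v$ of $K$, with trivial decomposition group over $k$, at which $\varphi_0(\Lambda)$ consists of units. Choose $\pi\in K^\times$ with $v(\pi)=1$ which is a unit at the other conjugates of $v$. Let $\operatorname{ht}\colon\Lambda\to\Z$ be the homomorphism taking the value $1$ on a system of simple roots. In multiplicative notation, define
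\[
\eta(\lambda)=\prod_{\sigma\in\Gal(K/k)}(\sigma*\pi)^{\operatorname{ht}(\sigma^{-1}\lambda)}.
\]
Then $\eta$ is equivariant, and $\varphi=\varphi_0+\theta\eta$ satisfies
\begin{equation}\label{eq:val}
v(\varphi(\lambda))=n\operatorname{ht}(\lambda).
\end{equation}
In particular, $\varphi$ kills no root.

\medskip
\noindent\textbf{Step 3: the surface.}
By Lemma \ref{lem:torelli}, $\varphi$ is the period map of a nodal anticanonical curve $D$ on a del Pezzo surface $Y$ of degree $d$. Put $U=Y\setminus D$. Since $\kappa$ is primitive, Theorem \ref{thm:formula}(ii) applies. Together with Proposition \ref{prop:lift}, it identifies \eqref{eq:ABC} with
\[
0\to\Bra(U)\to\Br_\theta(U)/\Br_0(U)\to F^\vee\to0.
\]
Suppose that $\Br_\theta(U)\ne\Br(U)$. Then the image of $\Br(U)$ contains $(\Br\ol U)[np]$ for some prime $p$. By Corollary \ref{cor:descent}, applied to $[np]$, the group $\varphi(\Lambda)$ consists of $np$th powers in $K^\times$. This contradicts \eqref{eq:val} for a simple root. Hence the Brauer sequence of $U$ is \eqref{eq:ABC}.

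If $d=3$, we are done. If $d=4$, let $X$ be the blow-up of $Y$ at the node of $D$, which is a $k$-point. The node lies on no line of $Y$, since a line has intersection number $1$ with $D$. So $X$ is a smooth cubic surface. The exceptional line and the strict transform of $D$, which is a smooth conic, meet transversally. They form a hyperplane section with complement $U$. \qed

\begin{proof}[Proof of Corollary \ref{cor:bound}]
The largest group in $\cA_3\cup\cA_4$ has order $27$, which gives the maximum. Over $\Q$ we have $n\in\{1,2,3,4,6\}$. An abelian $p$-group of type $(\lambda_i)$ has a subgroup of type $(\mu_i)$ with cyclic quotient if and only if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. Applying this at $2$ and at $3$, we find that the groups $B$ are the subgroups of the following sixteen groups, given by their invariant factors:
\begin{gather*}
(2,2,16),\quad(2,4,8),\quad(2,2,2,8),\quad(2,2,4,4),\quad(2,2,2,2,4),\\
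(2,2,24),\quad(2,4,12),\quad(2,2,2,12),\quad(2,2,2,2,6),\\
(2,36),\quad(6,12),\quad(2,2,18),\quad(2,6,6),\quad(3,3,12),\quad(3,3,18),\quad(3,3,3,6).
\end{gather*}
The numbers of these subgroups, up to isomorphism, whose $3$-primary part has order $1$, $3$, $9$, $27$, $81$ are $23$, $15$, $12$, $5$, $4$ respectively. The total is $59$.
\end{proof}

\section{Smooth hyperplane sections over $\Q$}\label{sec:smooth}

When $H$ is smooth, $J$ is an elliptic curve, and we need substitutes for Lemma \ref{lem:norm} and for the valuation argument. Let $E$ be an elliptic curve over $\Q$ with origin $O$, and let $F\subset E(\Q)$ be a subgroup. We call a cyclic extension $K/\Q$ of prime degree \emph{adapted to $F$} if
\[
F\subset\Tr_{K/\Q}E(K)\qquad\text{and}\qquad\rk E(K)>\rk E(\Q).
\]
The main step is the following proposition.

\begin{prop}\label{prop:curves}
For every group $F$ in Mazur's list there is an elliptic curve $E$ over $\Q$ with $F\subset E(\Q)$ such that the following hold.
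\begin{enumerate}
\item For $J=E/F$, we have $((TJ)^\vee)^\Gamma=F^\vee$.
\item Some quadratic field is adapted to $F$.
\item Infinitely many cyclic cubic fields are adapted to $F$.
\end{enumerate}
\end{prop}

\subsection{Points with prescribed trace}
We shall use that $E$ has only finitely many torsion points of bounded degree, by Northcott's theorem.

\begin{lem}\label{lem:quad}
For every $P\in E(\Q)$, infinitely many quadratic fields are adapted to $\langle P\rangle$.
\end{lem}

\begin{proof}
The linear system $|(O)+(P)|$ gives a double cover $E\to\PP^1$ with fibres $\{Q,P-Q\}$. By Hilbert's irreducibility theorem, the fibres over rational points generate infinitely many quadratic fields. In such a fibre, $Q$ has trace $P$. The difference $2Q-P$ between $Q$ and its conjugate has infinite order for all but finitely many fibres.
\end{proof}

For cubic fields we use the genus one curves of \cite[\S\S4--5]{FKK}, which parametrise points of trace zero. We pass to an \'etale cover in order to prescribe the trace. Write $E\colon y^2=f(x)$ with $f$ a monic cubic. For $P\in E(\Q)$ let
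\[
Y_P=\{(Q_1,Q_2,Q_3)\in E^3:Q_1+Q_2+Q_3=P\}.
\]
Let $\rho$ be the cyclic shift of coordinates. The map
\[
\delta\colon Y_P\to Y_O,\qquad(Q_1,Q_2,Q_3)\mapsto(Q_1-Q_2,\,Q_2-Q_3,\,Q_3-Q_1)
\]
is finite \'etale and commutes with $\rho$. We call a point of $Y_P$ \emph{general} if its image consists of three distinct points on a line $y=\tau x+c_0$, where $\tau$ is not the slope of an inflectional tangent of $\ol E$. In that case let $Z_\tau$ be the smooth projective model of
\[
w^2=\operatorname{disc}_x\big(f(x)-(\tau x+c)^2\big),
\]
a double cover of the $c$-line.

\begin{lem}\label{lem:cubic}
The curve $Z_\tau$ has genus $1$. Suppose that $Z_\tau(\Q)$ is infinite for some general point of $Y_P(\Q)$. Then infinitely many cyclic cubic fields are adapted to $\langle P\rangle$. Such a point exists whenever $E(\Q)$ is infinite.
\end{lem}

\begin{proof}
The function $c=y-\tau x\colon E\to\PP^1$ has degree $3$ and is totally ramified at $O$. By the choice of $\tau$ its other ramification is simple, so there are four further branch points. Its Galois closure $\widetilde Z$ therefore has group $S_3$, also geometrically. The curve $\widetilde Z$ parametrises orderings of the fibres, and so it maps equivariantly to $Y_O$. The quotient $\widetilde Z/\rho=Z_\tau$ is branched at those four points and has genus $1$. The fixed points of $\rho$ on $\widetilde Z$ are the points above $c=\infty$, and they map to $(O,O,O)$.

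Put $\widetilde Z_P=\widetilde Z\times_{Y_O}Y_P$. Every point of $\delta^{-1}(O,O,O)$ is fixed by $\rho$. Hence the \'etale map $\widetilde Z_P\to\widetilde Z$ preserves stabilisers in $\langle\rho\rangle$, and so $\widetilde Z_P/\rho\to Z_\tau$ is \'etale. The given general point yields a rational point of $\widetilde Z_P/\rho$. The component $Z'$ containing it is an elliptic curve isogenous to $Z_\tau$, so $Z'(\Q)$ is infinite.

The inverse image of $Z'$ in $\widetilde Z_P$ is a ramified cyclic triple cover. It is therefore geometrically connected, of genus at least $2$. Its fibre over a point of $Z'(\Q)$ either splits or is the spectrum of a cyclic cubic field $K$. By Faltings' theorem, only finitely many fibres split and each $K$ occurs finitely often. So infinitely many fields $K$ occur. A non-split fibre gives a triple $(Q,\sigma Q,\sigma^2Q)\in Y_P(K)$, where $\sigma$ generates $\Gal(K/\Q)$, and thus $\Tr Q=P$. The point $Q-\sigma Q$ determines $c$, so it has infinite order for all but finitely many fibres. This proves the second assertion.

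Now suppose that $E(\Q)$ is infinite, so that $Y_P(\Q)$ is Zariski dense in $Y_P$. The general points form a dense open subset. Each of them determines a slope $\tau$ and a point $z\in Z_\tau$. Let $z'$ be the conjugate of $z$ over the $c$-line. For fixed $\tau$, the map $z\mapsto[z]-[z']$ from $Z_\tau$ to its Jacobian is finite. So the locus of general points for which $[z]-[z']$ has order at most $12$ has dimension at most $1$. For a rational general point outside this locus, the class has infinite order by Mazur's theorem. Then $Z_\tau(\Q)$ is infinite.
\end{proof}

\subsection{Proof of Proposition \ref{prop:curves}}
By the correspondence in Theorem \ref{thm:formula}(i), a subgroup of order $m$ of $((TJ)^\vee)^\Gamma$ gives a curve isogenous to $E$ with a rational subgroup of order $m$. Hence $m$ is the order of a group in Mazur's list, and $m$ divides $|E(\mathbb F_p)|$ for every odd prime $p$ of good reduction. In particular, (i) is automatic if $|F|\in\{7,9,10,12,16\}$.

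\medskip
\noindent\textbf{Case I: $F\cong\Z/n$.}
By Lemmas \ref{lem:quad} and \ref{lem:cubic}, it suffices to find a curve of positive rank which satisfies (i). For $n\in\{7,9,10,12\}$, there exist elliptic curves over $\Q$ of positive rank with a rational point of order $n$ \cite{AM,Mon}, and any such curve will do. For the other $n$ we use the following curves, on which $P$ has order $n$.
\begin{center}\small
\medskip
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|c|l|}\hline
$n$&$E$&$P$&$Q$&$(p,|E(\mathbb F_p)|)$\\\hline
$1$&$y^2=x^3-x+1$&$O$&$(0,1)$&$(3,7),\ (5,8)$\\
$2$&$y^2=x^3-2x$&$(0,0)$&$(2,2)$&$(3,4),\ (5,10)$\\
$3$&$y^2=x^3+9$&$(0,3)$&$(3,6)$&$(5,6),\ (7,9)$\\
$4$&$y^2=x^3-9x^2+25x$&$(5,5)$&$(9,15)$&$(3,4)$\\
$5$&$y^2+8xy+7y=x^3+7x^2$&$(0,0)$&$(-1,3)$&$(3,5)$\\
$6$&$y^2=x^3+(4x+5)^2$&$(10,55)$&$(-2,1)$&$(3,6)$\\
$8$&$y^2=x^3+274x^2+625x$&$(-5,60)$&$(1,30)$&$(11,16),\ (17,24)$\\\hline
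\end{tabular}
\medskip
\end{center}
In each row the point counts have greatest common divisor $n$. This proves (i) for $F=\langle P\rangle$, and shows that $E(\Q)_{\rm tors}=\langle P\rangle$. The point $Q$ is not a multiple of $P$, so it has infinite order.

\medskip
In the remaining cases we obtain (ii) as follows. Let $p>3$ be a prime of good reduction and $K=\Q(\sqrt p)$. Suppose that a rational line through $P\in E(\Q)$ meets $E$ in two further conjugate points $Q\ne\sigma Q$ of $E(K)$. Then $P=\Tr(-Q)$. Since $p$ ramifies in $K$, the non-zero point $Q-\sigma Q$ lies in the kernel of reduction at the prime above $p$. This kernel is torsion-free, as the ramification index is less than $p-1$. So $\rk E(K)>\rk E(\Q)$.

\medskip
\noindent\textbf{Case II: $F\cong\Z/2\times\Z/6$.}
Let $E\colon y^2=x(x+5)(x+32)$. Let $F$ be generated by $E[2]$ and the point $(4,36)$, which has order $3$. The lines $y=12(x+5)$ and $y=4(x+32)$ pass through two generators of $E[2]$. They meet $E$ again where
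\[
x^2-112x-720=0\qquad\text{and}\qquad x^2-11x-512=0,
\]
respectively. The discriminants are $8^2\cdot241$ and $3^2\cdot241$. As $2F$ consists of traces, $\Q(\sqrt{241})$ is adapted to $F$.

For (iii), consider the triple $(O,(0,0),(-20,-60))$. Its sum is $P=(-8,24)$, of order $6$. Its image under $\delta$ consists of the points $(0,0)$, $(-8,-24)$ and $(-20,-60)$ on the line $y=3x$. With $x=4\xi$ and $c=8\gamma$, the cubic $f(x)-(3x+c)^2$ becomes $64$ times
\[
\xi^3+7\xi^2+(10-3\gamma)\xi-\gamma^2.
\]
This never has a triple root, so the triple is general. The curve $Z_3$ is
\[
w^2=-27\gamma^4+486\gamma^3-527\gamma^2+660\gamma+900.
\]
It has a rational point, so it is isomorphic to its Jacobian. By the classical formula for the Jacobian of a quartic, this is
\[
Y^2=X^3-527X^2+417960X+149590800.
\]
The tangent at the point $(648,21708)$ has slope $1535/67$. So twice this point is not integral, and it has infinite order by the Nagell--Lutz theorem. Lemma \ref{lem:cubic} now gives infinitely many cyclic cubic fields adapted to $\langle P\rangle$. They are adapted to $F=\langle P\rangle+3F$.

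\medskip
\noindent\textbf{Case III: $F\cong\Z/2\times\Z/2^j$ with $j\in\{1,2,3\}$.}
Let $E\colon y^2=x(x+81)(x+256)$. The point $(-96,480)$ has order $8$, and its fourth multiple is $(0,0)$. Together with $(-81,0)$ it generates a subgroup $\Z/2\times\Z/8$ of $E(\Q)$. Let $F$ be the $2^j$-torsion of this subgroup.

The lines $y=4x+864$ and $y=40(x+81)$ pass through the two generators. They meet $E$ again where
\[
x^2+225x-7776=0\qquad\text{and}\qquad x^2-1344x-129600=0,
\]
respectively. The discriminants are $9^2\cdot1009$ and $48^2\cdot1009$. So $\Q(\sqrt{1009})$ is adapted to $F$.

By \cite[Theorem C]{FKK}, an elliptic curve over $\Q$ with at least six rational points gains rank over infinitely many cyclic cubic fields. These fields are adapted to $F$, because $F=3F$.

Suppose that (i) fails. Then there is an isogeny $\vartheta\colon E'\to E$ of prime degree $p$ with $\vartheta^{-1}(F)\subset E'(\Q)$. If $p$ is odd, then $E'(\Q)$ contains $\Z/2\times\Z/8p$, contradicting Mazur's theorem. If $p=2$, the dual isogeny $\hat\vartheta$ maps $E[4]$ into $\vartheta^{-1}(E[2])\subset E'(\Q)$. For $\sigma\in\Gamma$, the endomorphism $\sigma-1$ of $E[4]$ therefore takes values in $\ker\hat\vartheta\cong\Z/2$. It also kills the rational subgroup $\Z/2\times\Z/4$, which has index $2$. Hence $[\Q(E[4]):\Q]\le2$. But $\Q(E[4])$ contains the square roots of the differences of the roots of $f$, in particular $\sqrt{-81}$ and $\sqrt{175}$. This is a contradiction. \qed

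\subsection{Proof of Theorem \ref{thm:smooth}}
The condition on $A$ is necessary by Proposition \ref{prop:alg}. By Theorem \ref{thm:formula}(i), every finite subgroup of the torsion group $C$ is dual to a group of rational points on an elliptic curve over $\Q$. So $C$ is finite and lies in Mazur's list.

Conversely, let \eqref{eq:ABC} satisfy these conditions. Take $E$ from Proposition \ref{prop:curves} for $F=C^\vee$, and let $\theta\colon E\to J=E/F$ be the quotient map. Take $\Lambda=E_6$ and $G=\prod\langle\gamma_i\rangle$ from Lemma \ref{lem:E6}, with $A(G)\cong A$.

By Proposition \ref{prop:curves} and Lemma \ref{lem:quad}, we can choose distinct cyclic fields $K_i$, of degree the order of $\gamma_i$, over which $E$ gains rank. We can moreover take $K_i$ adapted to $F$ whenever $\gamma_i$ is the first listed generator of its order. There are at most two fields of each degree. So their compositum $K$ has Galois group $\prod\Gal(K_i/\Q)$, which we identify with $G$ factor by factor. By Lemma \ref{lem:E6}(ii), Proposition \ref{prop:lift} applies to the dual of \eqref{eq:ABC} and gives a map $\varphi_0$.

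The representation $V_i$ of Lemma \ref{lem:E6}(iii) is a multiple of the unique non-trivial irreducible rational representation of $\Gal(K_i/\Q)$. That representation occurs in $E(K_i)\otimes\Q$. Hence, for each root $\alpha$, some equivariant map $\Lambda_\Q\to E(K)\otimes\Q$ does not kill $\alpha$. A $\Q$-vector space is not a finite union of proper subspaces, so one such map kills no root. A positive multiple of it comes from an equivariant homomorphism $\eta\colon\Lambda\to E(K)$, which sends every root to a point of infinite order. For all but finitely many integers $m$, the map $\varphi=\varphi_0+m\theta\eta$ then kills no root.

Lemma \ref{lem:torelli} gives a smooth cubic surface $X$ over $\Q$ and a hyperplane section $H$ with period map $\varphi$. The curve $H$ is smooth, since $\Pic^0H=J$ is an elliptic curve. Let $U=X\setminus H$. By Proposition \ref{prop:curves}(i), we have $\Br_\theta(U)=\Br(U)$. By Theorem \ref{thm:formula}(ii) and Proposition \ref{prop:lift}, the Brauer sequence of $U$ is \eqref{eq:ABC}. \qed

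\begin{rem}\label{rem:open}
For smooth $H$ over an arbitrary number field $k$, the same argument shows that $A\in\cA_3$ and that $C$ is isomorphic to a group of $k$-points of an elliptic curve. The converse would follow from the analogue of Proposition \ref{prop:curves} over $k$. We do not know whether this analogue holds in general.
\end{rem}

\end{document}
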